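\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Self-adjointness of Dirac operators with singular interactions]{A short
proof of the self-adjointness of Dirac operators with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirac operators in $\R^2$ and $\R^3$ with electrostatic, Lorentz
scalar, and anomalous magnetic $\delta$-interactions on the boundary of a
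bounded Lipschitz domain. Under any one of six conditions on the interaction
strengths, Behrndt, Holzmann, Stelzer, and Stenzel proved self-adjointness and a
Krein-type resolvent formula, determined the essential spectrum, and showed that
the discrete spectrum is finite. We give a short proof of this theorem. It rests
on one identity in the Calkin algebra, which also replaces the six conditions by
a single weaker one. In addition, we give a short proof of their theorem on
smooth interaction supports and arbitrary strengths, including the loss of
Sobolev regularity in the critical case.
\end{abstract}

\maketitle

\section{Introduction}

A Dirac operator with a $\delta$-potential on a curve or a surface models a
relativistic particle in a field concentrated in a thin layer. Such operators
occur in the description of quark confinement and of graphene. They are not
semibounded, so their self-adjointness has to be read off from a transmission
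condition, and the answer depends on both the coupling constants and the
geometry of the layer.

\subsection{Dirac operators with singular potentials}

Let $q\in\{2,3\}$ and $m\geq0$, and let $\alpha_0,\dots,\alpha_q$ be the standard
Pauli matrices ($q=2$, $N=2$) or Dirac matrices ($q=3$, $N=4$). They are pairwise
anticommuting Hermitian involutions in $\C^N$. We write $\beta=\alpha_0$ and
$\alpha\cdot x=\sum_{j=1}^q\alpha_jx_j$. The free operator
$A_0=-i\alpha\cdot\nabla+m\beta$ is self-adjoint on $H^1(\R^q)$ and satisfies
\[
 \sigma(A_0)=(-\infty,-m]\cup[m,\infty),\qquad
 \|A_0u\|^2=\|\nabla u\|^2+m^2\|u\|^2 .
\]
Let $\Omega_+\subset\R^q$ be a bounded Lipschitz domain with boundary $\Sigma$
and outer unit normal $\nu$, and let
$\Omega_-=\R^q\setminus\overline{\Omega_+}$. For $\eta,\tau,\lambda\in\R$ put
\[
 n=\alpha\cdot\nu,\qquad P=\eta+\tau\beta+i\lambda n\beta,\qquad
 d=\eta^2-\tau^2-\lambda^2 .
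\]
Let $T$ be the expression $-i\alpha\cdot\nabla+m\beta$ on $\R^q\setminus\Sigma$,
and equip
\[
 H^s_\alpha=\{f\in H^s(\R^q\setminus\Sigma):Tf\in L^2(\R^q)\}
\]
with its natural norm. With the traces $\gamma_\pm$ from $\Omega_\pm$ (see
Section~\ref{sec:traces}) set
\[
 \Gamma_0f=in(\gamma_+f-\gamma_-f),\qquad
 \Gamma_1f=\tfrac12(\gamma_+f+\gamma_-f).
\]
The formal operator $A_0+P\delta_\Sigma$ is realized in $L^2(\R^q)$ as
\begin{equation}\label{defA}
 A=A_{\eta,\tau,\lambda}
 =T\upharpoonright\{f\in H^{1/2}_\alpha:\Gamma_0f+P\Gamma_1f=0\}.
\end{equation}
The geometry of $\Sigma$ enters through the singular integral operator
\begin{equation}\label{defD}
 \cD\varphi(x)=\mathrm{p.v.}\int_\Sigma k(x-y)\varphi(y)\,d\sigma(y),\qquad
 k(x)=\frac{i\,\alpha\cdot x}{2^{q-1}\pi|x|^q},
\end{equation}
in $L^2(\Sigma)$, which is denoted by $\cD_\alpha$ in \cite{BHSS}.

\subsection{Earlier work}

The reduction to boundary integral operators goes back to Arrizabalaga, Mas, and
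Vega \cite{AMV}. Rough supports were studied by Benhellal \cite{B}. For three
coupling constants and Lipschitz supports the basic result is
\cite[Theorem~5.6]{BHSS}. Its proof uses a generalized boundary triple, a
spectral truncation of $|\cD|$, injectivity of several auxiliary factors, and a
separate perturbation argument for each of six hypotheses.

The closest simplification is due to Benhellal, Pankrashkin, and Zreik
\cite{BPZ} and concerns $q=2$, $\lambda=0$. They construct the resolvent
directly, obtain the index of the boundary operator from self-adjointness, and
treat $|\eta|\le|\tau|$ on all Lipschitz curves. The corrected version of their
paper also characterizes the Fredholm property in terms of the Cauchy transform.
The same integral operators are applied to the MIT bag model in \cite{BKMP}.

For smooth $\Sigma$ the strengths are called \emph{critical} if
$(\frac d4-1)^2=\lambda^2$. Special critical cases were treated in
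\cite{BH,BHOP,CLMT,OV}, and the general case is \cite[Theorem~6.2]{BHSS}. The
proof there combines an ordinary boundary triple, Schur complements, and a
separate analysis of Cauchy and Riesz transforms. For $\lambda=0$,
pseudodifferential methods are used in \cite{BP} and, together with boundary
triples, in \cite{BBHP}. Symbol criteria for the regularity of transmission
conditions can be found in \cite{GUB}.

\subsection{Content of this paper}

Our main purpose is to prove \cite[Theorem~5.6]{BHSS} under the single assumption
\begin{equation}\label{H}
 (d+4)^2\neq16(\eta^2-\tau^2)\Bigl(\omega+\frac1{4\omega}\Bigr)^2
 \quad\text{for all }\omega\in\sigma_\ess(|\cD|);
\end{equation}
see Theorem~\ref{main}. Each of the six hypotheses of \cite{BHSS} implies
\eqref{H} by elementary inequalities. The key step is the two-line computation
\eqref{key}. Its first factor has counterparts in \cite{BHSS,BPZ}, where the
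resulting operator is then estimated. The new point is a second factor that turns
the product into an explicit function of $\cD$. The passage from the Fredholm
property to the resolvent follows \cite{AMV,BHSS,BPZ}, and the localization used
for the discrete spectrum is adapted from \cite{BHOP}.

We also reprove \cite[Theorem~6.2]{BHSS}; see Theorem~\ref{smooth}. Here
self-adjointness follows, for all strengths at once, from Friedrichs' commutator
argument \cite{F}. That such an argument applies to the boundary operator is also
noted in \cite{BP}. The essential spectrum in the critical case is not discussed
in this paper.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} derives the standard properties of the layer potentials
from three classical facts about the Laplacian on Lipschitz domains.
Section~\ref{sec:lip} contains the main theorem, and Section~\ref{sec:smooth}
deals with smooth supports. No result of \cite{BHSS} is used.

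\subsection*{Notations}

Function spaces consist of $\C^N$-valued functions unless they refer to the
Laplacian, and $H^s(\R^q\setminus\Sigma)=H^s(\Omega_+)\oplus H^s(\Omega_-)$.
We write $\gamma:H^1(\R^q)\to H^{1/2}(\Sigma)$ for the usual trace and
$\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Sigma)$ and the
dualities extending it. Scalars stand for multiples of the identity, and $C$
denotes positive constants.

\section{Traces and integral operators on Lipschitz boundaries}\label{sec:prelim}

The material of this section is known; cf.\ \cite{AMV,BHSS,BPZ}. We include
proofs in order to rely only on the following facts, in which $\Omega$ is any
bounded Lipschitz domain.
\begin{itemize}
\item[(F1)] Restriction to the boundary extends to a bounded map from
 $\{u\in H^{1/2}(\Omega):\Delta u\in H^{-1}(\Omega)\}$ to $L^2(\partial\Omega)$;
 see \cite[Lemma~3.1]{GM11}.
\item[(F2)] For $\mu\in\C\setminus[0,\infty)$ the single layer potential of
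 $-\Delta-\mu$ is bounded from $L^2(\partial\Omega)$ to $H^{3/2}(\Omega)$; see
 \cite[(2.127)]{GM08}.
\item[(F3)] For $\varphi\in L^2(\Sigma)$ the principal value in \eqref{defD}
 exists a.e.\ and in $L^2(\Sigma)$, and $\cD$ is bounded. The function
 $\int_\Sigma k(\cdot-y)\varphi(y)\,d\sigma(y)$ has a.e.\ the nontangential
 limits $(\mp\frac i2n+\cD)\varphi$ from $\Omega_\pm$. This is the
 Coifman--McIntosh--Meyer theorem together with the jump relation for the
 gradient of the harmonic single layer potential; see \cite{CMM,V}.
\end{itemize}
Since $k(x)^*=k(-x)$, the truncations of $\cD$ are self-adjoint, and hence so is
$\cD$. Clearly $\beta\cD=-\cD\beta$.

\subsection{Traces and Green's identity}\label{sec:traces}

As $(\alpha\cdot\nabla)^2=\Delta$, fact (F1) provides bounded traces
$\gamma_\pm:H^{1/2}_\alpha\to L^2(\Sigma)$; in $\Omega_-$ one first applies a
cut-off.

Functions that are smooth up to $\Sigma$ from each side and have bounded support
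are dense in $H^s_\alpha$ for $s\in\{0,\frac12\}$. Indeed, a cut-off at infinity
and a partition of unity reduce this to a function $f$ on $\Omega_\pm$ supported
in a small ball, in which $\Omega_\pm$ lies above a Lipschitz graph with vertical
direction $e$. Translations are continuous in $H^s(\R^q)$ and $L^2(\R^q)$ and
commute with $T$, so $f(\cdot+te)\to f$ in the $H^s_\alpha$-norm on $\Omega_\pm$
as $t\searrow0$. The translates are defined across $\Sigma$ and can be mollified.

If $f\in H^{1/2}_\alpha$ is smooth off $\Sigma$, the translates are already
smooth up to $\Sigma$. Thus $\gamma_\pm f$ equals the nontangential limit of $f$
whenever the latter exists a.e. By density, the divergence theorem gives
\begin{equation}\label{green}
 (Tf,g)-(f,Tg)=\langle\Gamma_1f,\Gamma_0g\rangle
 -\langle\Gamma_0f,\Gamma_1g\rangle,\qquad f,g\in H^{1/2}_\alpha .
\end{equation}

\subsection{Layer potentials}

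For $z\in\rho(A_0)$ let $G_z$ be the convolution kernel of
\begin{equation}\label{free}
 (A_0-z)^{-1}=(-i\alpha\cdot\nabla+m\beta+z)(-\Delta+m^2-z^2)^{-1}.
\end{equation}
It is smooth off the origin and decays exponentially. The explicit Green's
function of the Laplacian shows that near the origin $G_z-k$ is
$O(|\log|x||)$ for $q=2$ and $O(|x|^{-1})$ for $q=3$. For
$\varphi\in L^2(\Sigma)$ define
\begin{align*}
 \Phi_z\varphi(x)&=\int_\Sigma G_z(x-y)\varphi(y)\,d\sigma(y),
   &&x\in\R^q\setminus\Sigma,\\
 \cC_z\varphi(x)&=\mathrm{p.v.}\int_\Sigma G_z(x-y)\varphi(y)\,d\sigma(y),
   &&x\in\Sigma .
\end{align*}
By Fubini's theorem, $\Phi_z:L^2(\Sigma)\to L^2(\R^q)$ has the adjoint
\begin{equation}\label{adj}
 \Phi_z^*=\gamma(A_0-\bar z)^{-1}.
\end{equation}

\begin{lemma}\label{layer}
For $z\in\rho(A_0)$ the following holds:
\begin{itemize}
\item[(i)] $\cC_z-\cD$ is compact in $L^2(\Sigma)$, the map
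 $\Phi_z:L^2(\Sigma)\to H^{1/2}_\alpha$ is bounded, and
 \[
  (T-z)\Phi_z=0,\qquad\Gamma_0\Phi_z=I,\qquad\Gamma_1\Phi_z=\cC_z .
 \]
\item[(ii)] $f=(A_0-z)^{-1}(T-z)f+\Phi_z\Gamma_0f$ for all $f\in H^{1/2}_\alpha$.
\item[(iii)] $\cC_z$ is invertible and $\cC_z^{-1}=-4n\cC_zn$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $G_z$ is a fundamental solution, $(T-z)\Phi_z=0$. By \eqref{free},
$\Phi_z$ is $T+z$ applied to a single layer potential. Hence (F2) and the decay at
infinity give the mapping property. The kernel $G_z-k$ is weakly singular on
$\Sigma$. It therefore defines a compact operator and, by dominated convergence,
produces no jump in the nontangential limits. Now (F3) yields
$\gamma_\pm\Phi_z=\mp\frac i2n+\cC_z$, which implies the last two formulas.

(ii) Take $g=(A_0-\bar z)^{-1}v$ with $v\in L^2(\R^q)$ in \eqref{green}. Then
$\Gamma_0g=0$ and $\Gamma_1g=\Phi_z^*v$, so that
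$((A_0-z)^{-1}(T-z)f,v)-(f,v)=-(\Phi_z\Gamma_0f,v)$.

(iii) Let $f=\Phi_z\varphi$ in $\Omega_+$ and $f=0$ in $\Omega_-$. By (ii),
$f=\Phi_z(in\gamma_+f)$, and hence
\[
 0=\gamma_-f=(\tfrac i2n+\cC_z)\,in\,(-\tfrac i2n+\cC_z)\varphi
 =i(\tfrac14n+\cC_zn\cC_z)\varphi .
\]
Thus $-4\cC_zn\cC_z=n$. Multiply by $n$ from either side.
\end{proof}

\section{Singular interactions on Lipschitz curves and surfaces}\label{sec:lip}

We first show that \eqref{H} makes $I+P\cC_z$ a Fredholm operator, and compare
\eqref{H} with the hypotheses of \cite{BHSS}. The main result follows in
Theorem~\ref{main}. Throughout this section $\theta=\eta^2-\tau^2=d+\lambda^2$.

\subsection{The Fredholm property of the boundary operator}

\begin{proposition}\label{fredholm}
The set $\sigma_\ess(|\cD|)$ is contained in $(0,\infty)$ and is invariant under
$\omega\mapsto1/(4\omega)$. If \eqref{H} holds, then $I+P\cC_z$ is a Fredholm
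operator of index zero in $L^2(\Sigma)$ for all $z\in\rho(A_0)$.
\end{proposition}

\begin{proof}
We compute in the Calkin algebra of $L^2(\Sigma)$, that is, modulo compact
operators. Let $c=c^*$ be the common class of $\cD$ and $\cC_z$, so that
$\sigma(|c|)=\sigma_\ess(|\cD|)$. By Lemma~\ref{layer}~(iii), $c$ is invertible
and $c':=(4c)^{-1}=-ncn$. Since $\beta$ anticommutes with $n$ and $c$, the element
$j=in\beta$ is a self-adjoint involution with
\[
 \beta j=-j\beta,\qquad jcj=-ncn=c' .
\]
In particular $j|c|j=(4|c|)^{-1}$, which proves the first assertion.

Put $a=4c'+\lambda j$ and $b=4c-\lambda j$. From $4cc'=1$, $jc=c'j$, and $cj=jc'$
we get
\[
 ab=ba=4-\lambda^2,\qquad a+b=4(c+c'),\qquad\beta a=-a\beta .
\]
The self-adjoint element $h=c^{-1}+P=\eta+\tau\beta+a$ therefore satisfies
\begin{equation}\label{key}
 \begin{split}
 h\,(\eta-\tau\beta-a)(\theta-b^2)&=(\theta-a^2)(\theta-b^2)\\
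 &=(\theta+ab)^2-\theta(a+b)^2=(d+4)^2-16\,\theta\,(c+c')^2 .
 \end{split}
\end{equation}
As $(c+c')^2=(|c|+(4|c|)^{-1})^2$, condition \eqref{H} says exactly that the
right-hand side is invertible. So $h$ has a right inverse and, being
self-adjoint, is invertible. Thus $\cC_z^{-1}+P$ is a Fredholm operator. Its
index is zero, because it is a compact perturbation of the self-adjoint operator
$P-4n\cD n$. Finally, $I+P\cC_z=(\cC_z^{-1}+P)\cC_z$.
\end{proof}

Let $\omega_{\min}$ and $\omega_{\max}$ be the smallest and the largest point of
$\sigma_\ess(|\cD|)$. The next lemma lists the hypotheses of
\cite[Proposition~5.5 and Theorem~5.6]{BHSS} with denominators cleared.

\begin{lemma}\label{six}
Each of the following conditions implies \eqref{H}:
\begin{itemize}
\item[(i)] $|1-d\omega^2|>2|\lambda|\omega_{\max}$ for all
 $\omega\in[\omega_{\min},\omega_{\max}]$.
\item[(ii)] $|1-d\omega^2|<|\lambda|\omega_{\min}(1+4\omega_{\min}^2)$ for all
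 $\omega\in[\omega_{\min},\omega_{\max}]$.
\item[(iii)] $4|d+4|(1+\omega_{\max}|\lambda|)\omega_{\max}^2
 <|4-\lambda^2|(1+4\omega_{\min}^2)$.
\item[(iv)] $\eta=\tau=0$ and $\lambda^2\neq4$.
\item[(v)] $|\eta|+|\tau|+|\lambda|<1/\omega_{\max}$.
\item[(vi)] $|d|>4\omega_{\max}(|\eta|+|\tau|+|\lambda|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that \eqref{H} fails at $\omega$, and put $\omega'=1/(4\omega)$ and
$\kappa=\omega+\omega'$. By Proposition~\ref{fredholm} we may assume
$\omega_{\min}\le\omega'\le\frac12\le\omega\le\omega_{\max}$, and then
$1\le\kappa\le2\omega_{\max}$. The equation $(d+4)^2=16\theta\kappa^2$ can be
written as
\[
 (1-d\omega^2)(1-d\omega'^2)=\lambda^2\kappa^2 .
\]
The modulus of the left-hand side exceeds $4\lambda^2\omega_{\max}^2$ under (i)
and is less than $\lambda^2$ under (ii). Both are impossible.

Next, $x=(d+4)/(4\kappa)$ satisfies $x^2=\theta$, so $|x|\le|\eta|$. Moreover
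$x(4\kappa-x)=4-\lambda^2$, that is,
$(x-2\kappa)^2=\lambda^2+4(\omega-\omega')^2$. Hence $|x-2\kappa|$ lies between
$|\lambda|$ and $|\lambda|+2(\omega-\omega')$, and so
\[
 x=y+\varepsilon|\lambda|\quad\text{with }\varepsilon\in\{\pm1\}
 \text{ and }4\omega'\le y\le4\omega .
\]
Since $4\kappa-y\in[4\omega',4\omega]$ as well, we obtain
\begin{gather*}
 |4-\lambda^2|=|x|\,|4\kappa-x|\le|d+4|\,\frac{4\omega+|\lambda|}{4\kappa}
 =|d+4|\,\frac{1+\omega'|\lambda|}{1+4\omega'^2},\\
 \frac1\omega\le y\le|\eta|+|\lambda|,\qquad
 |d|=|x^2-\lambda^2|=y\,\bigl|x+\varepsilon|\lambda|\bigr|
 \le4\omega(|\eta|+|\lambda|).
\end{gather*}
These three estimates contradict (iii), (v), and (vi), respectively; for (iii)
note that $4\omega_{\max}^2\geq1$. Under (iv) we would have $x=0$ and thus
$\lambda^2=4$, again a contradiction.
\end{proof}

\subsection{Self-adjointness and spectral properties}

By Lemma~\ref{six}, the following result contains \cite[Theorem~5.6]{BHSS}.

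\begin{theorem}\label{main}
Let $\Omega_+$ be a bounded Lipschitz domain and assume \eqref{H}. Then the
operator $A$ in \eqref{defA} is self-adjoint. For $z\in\rho(A_0)\cap\rho(A)$ the
operator $I+P\cC_z$ is invertible in $L^2(\Sigma)$ and
\begin{equation}\label{krein}
 (A-z)^{-1}=(A_0-z)^{-1}-\Phi_z(I+P\cC_z)^{-1}P\Phi_{\bar z}^* .
\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] $\sigma_\ess(A)=\sigma_\ess(A_0)=(-\infty,-m]\cup[m,\infty)$.
\item[(ii)] $\sigma_{\mathrm{disc}}(A)$ is finite.
\item[(iii)] A point $z\in(-m,m)$ is an eigenvalue of $A$ if and only if $-1$ is
 an eigenvalue of $P\cC_z$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $P$ is Hermitian, $A$ is symmetric by \eqref{green}. Let $z\in\rho(A_0)$
and $g\in L^2(\R^q)$. By Lemma~\ref{layer} and \eqref{adj}, the solutions
$f\in H^{1/2}_\alpha$ of $(T-z)f=g$ are the functions
$f=(A_0-z)^{-1}g+\Phi_z\varphi$ with $\varphi\in L^2(\Sigma)$, and they satisfy
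$\Gamma_0f=\varphi$ and $\Gamma_1f=\Phi_{\bar z}^*g+\cC_z\varphi$. Hence
$f\in\dom A$ if and only if
\[
 (I+P\cC_z)\varphi=-P\Phi_{\bar z}^*g .
\]
For $g=0$ this shows that $\Phi_z$ maps $\ker(I+P\cC_z)$ bijectively onto
$\ker(A-z)$, which gives (iii). If $z$ is not an eigenvalue of $A$, then
$I+P\cC_z$ is injective, and so invertible by Proposition~\ref{fredholm}. In that
case $A-z$ is bijective and \eqref{krein} holds. This applies to $z=\pm i$, so $A$
is self-adjoint.

By \eqref{adj}, $\Phi_{\bar z}^*$ is bounded into $H^{1/2}(\Sigma)$ and hence
compact into $L^2(\Sigma)$. Thus (i) follows from \eqref{krein} and Weyl's theorem.

For (ii) we show that the spectral subspace $X$ of $A$ for $(-m,m)$ has finite
dimension. Choose a ball $U\supset\overline{\Omega_+}$ and real smooth functions
with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_0^\infty(U)$, and $\chi_1=1$ near
$\Sigma$. Let $f\in X$ and $f_l=\chi_lf$. Then $f_1,f_2\in\dom A$, and
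$f_2\in H^1(\R^q)$ by Lemma~\ref{layer}~(ii). As
$\chi_1\nabla\chi_1+\chi_2\nabla\chi_2=0$, the product rule gives
\[
 \|Af_1\|^2+\|A_0f_2\|^2
 =\|Af\|^2+\int_U\bigl(|\nabla\chi_1|^2+|\nabla\chi_2|^2\bigr)|f|^2\,dx .
\]
Inserting $\|Af\|^2\le m^2\|f_1\|^2+m^2\|f_2\|^2$ and
$\|A_0f_2\|^2=\|\nabla f_2\|^2+m^2\|f_2\|^2$ we find
\begin{equation}\label{ims}
 \|Af_1\|^2+\|\nabla f_2\|^2\le C\|f\|^2_{L^2(U)} .
\end{equation}
By \eqref{krein} and Lemma~\ref{layer}~(i), the graph norm of $A$ controls the
norm of $H^{1/2}_\alpha$. Since $f=\chi_1f_1+\chi_2f_2$, it follows that
$\|f\|_{H^{1/2}(U\setminus\Sigma)}\le C\|f\|_{L^2(U)}$ for all $f\in X$. By
Rellich's theorem, the restrictions to $U$ of the elements of $X$ form a
finite-dimensional space. Finally, restriction is injective on $X$: if $f=0$ in
$U$, then $f_1=0$, and $f_2\in L^2(\R^q)$ is constant by \eqref{ims}, so $f=0$.
\end{proof}

This completes the proof of the main theorem. We add two by-products, which are
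not needed elsewhere.

\begin{corollary}
If $|\eta|<|\tau|$, or $|\eta|=|\tau|$ and $\lambda^2\neq4$, or
$|d-4|<4|\lambda|$, then the conclusions of Theorem~\ref{main} hold for every
bounded Lipschitz domain.
\end{corollary}

\begin{proof}
In the first two cases \eqref{H} is immediate. In the third case
$(d+4)^2-16\theta=(d-4)^2-16\lambda^2<0$, and \eqref{H} follows from
$\omega+1/(4\omega)\geq1$.
\end{proof}

\begin{remark}
Condition \eqref{H} is also necessary for $I+P\cC_z$ to be a Fredholm operator.
Indeed, let $h$ in \eqref{key} be invertible. The involution $\sgn c$ commutes
with $c$ and $j$ and anticommutes with $\beta$. Hence conjugation by
$(\sgn c)\beta$ maps $h$ to $\eta-\tau\beta-a$, and $\theta-a^2$ is invertible.
The antiunitary map $K\varphi=\alpha_0\alpha_2\overline\varphi$ commutes with
$\alpha_1,\dots,\alpha_q$ and anticommutes with $\beta$. So conjugation by $nK$
maps $c',j,a$ to $c,-j,b$, and $\theta-b^2$ is invertible too. Now \eqref{key}
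gives \eqref{H}.
\end{remark}

\section{Singular interactions of arbitrary strength on smooth curves and
surfaces}\label{sec:smooth}

Now let $\Sigma$ be of class $C^\infty$. We use the standard calculus of classical
pseudodifferential operators on $\Sigma$ and one more known fact.
\begin{itemize}
\item[(F4)] For $m>0$, $\cC_0$ is a classical pseudodifferential operator of order
 zero with principal symbol $\alpha\cdot\xi/(2|\xi|)$, where $\xi\neq0$ is tangent
 to $\Sigma$; see \cite[Chapter~7, Section~11]{T} and also \cite{BHOP,BP}. (On a
 tangent space, $k$ is $\frac i2\alpha\cdot{}$ applied to the Riesz kernel, whose
 Fourier transform is $-i\xi/|\xi|$.)
\end{itemize}
The map $(\Gamma_0,\Gamma_1):H^1(\R^q\setminus\Sigma)\to H^{1/2}(\Sigma)^2$ has a
bounded right inverse. By \eqref{green} and density, $\Gamma_0$ and $\Gamma_1$
therefore extend to bounded maps $H^0_\alpha\to H^{-1/2}(\Sigma)$, and
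\eqref{green} remains valid for $f\in H^0_\alpha$ and
$g\in H^1(\R^q\setminus\Sigma)$. Define
\[
 B=B_{\eta,\tau,\lambda}
 =T\upharpoonright\{f\in H^0_\alpha:\Gamma_0f+P\Gamma_1f=0\}.
\]
The following is \cite[Theorem~6.2]{BHSS}.

\begin{theorem}\label{smooth}
For all $\eta,\tau,\lambda\in\R$ the operator $B$ is self-adjoint. Furthermore:
\begin{itemize}
\item[(i)] If $(\frac d4-1)^2\neq\lambda^2$, then
 $\dom B\subset H^1(\R^q\setminus\Sigma)$.
\item[(ii)] If $(\frac d4-1)^2=\lambda^2$, then there is no $s>0$ with
 $\dom B\subset H^s(\R^q\setminus\Sigma)$.
\end{itemize}
\end{theorem}

\begin{proof}
The mass term is bounded, so we may assume $m>0$. Write $\Phi=\Phi_0$ and
$\cC=\cC_0$; the latter is symmetric since $G_0(x)^*=G_0(-x)$. By \eqref{adj} and
$T\Phi=0$, the operator $\Phi$ extends to a bounded map
$H^{-1/2}(\Sigma)\to H^0_\alpha$. The formulas in Lemma~\ref{layer}~(i) and~(ii)
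extend by continuity. Hence $\dom B$ consists of the functions
\begin{equation}\label{domB}
 f=u-\Phi P\psi,\qquad u\in H^1(\R^q),\quad\psi\in H^{-1/2}(\Sigma),\quad
 \gamma u=(I+\cC P)\psi ,
\end{equation}
and for these $\Gamma_1f=\psi$ and $Bf=A_0u$. Since $\gamma$ is surjective, every
$\psi\in H^{-1/2}(\Sigma)$ with $(I+\cC P)\psi\in H^{1/2}(\Sigma)$ occurs.

\emph{Step 1: self-adjointness.} Let $f,f'$ be as in \eqref{domB} and put
$M=P+P\cC P$. This is a symmetric operator of order zero, and $M\psi=P\gamma u$
and $M\psi'$ lie in $H^{1/2}(\Sigma)$. By \eqref{adj},
\begin{equation}\label{form}
 (Bf,f')-(f,Bf')=\langle\psi,M\psi'\rangle-\langle M\psi,\psi'\rangle .
\end{equation}
Let $L=1-\Delta_\Sigma$ act componentwise and set $v_t=(1+tL)^{-1}\psi$ and
$v_t'=(1+tL)^{-1}\psi'$ for $t>0$. Expanding in eigenfunctions of $L$ with
eigenvalues $\mu_l$, dominated convergence shows that, as $t\searrow0$,
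$v_t\to\psi$ in $H^{-1/2}(\Sigma)$ and
\[
 t\|v_t\|^2_{H^{1/2}}=\sum_l\frac{t\mu_l}{(1+t\mu_l)^2}\,
 \mu_l^{-1/2}|\psi_l|^2\longrightarrow0 .
\]
The same holds for $v_t'$. So \eqref{form} is the limit of
\[
 \langle v_t,M\psi'\rangle-\langle M\psi,v_t'\rangle
 =t\,\langle(LM-ML)v_t,v_t'\rangle .
\]
As $L$ is scalar, $LM-ML$ has order one. The right-hand side is thus bounded by
$Ct\|v_t\|_{H^{1/2}}\|v_t'\|_{H^{1/2}}\to0$, and $B$ is symmetric.

Conversely, let $f\in\dom B^*$. Testing with $C_0^\infty(\R^q\setminus\Sigma)$
gives $f\in H^0_\alpha$ and $B^*f=Tf$. For $\zeta\in H^{1/2}(\Sigma)$ choose
$g\in H^1(\R^q\setminus\Sigma)$ with $\Gamma_1g=\zeta$ and $\Gamma_0g=-P\zeta$.
Then $g\in\dom B$, and \eqref{green} yields
$\langle\Gamma_0f+P\Gamma_1f,\zeta\rangle=0$. Hence $f\in\dom B$.

\emph{Step 2: the symbol.} Put $w=\alpha\cdot\xi/|\xi|$ for $\xi\neq0$ tangent to
$\Sigma$. Then $w,n,\beta$ are pairwise anticommuting Hermitian involutions, so
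$J=iwn\beta$ is a Hermitian involution commuting with $w$ and $\beta$. By (F4),
$I+\cC P$ has the principal symbol $\frac12wh$, where
\[
 h=2w+P=\eta+\tau\beta+(2+\lambda J)w .
\]
On the eigenspace $J=\varepsilon\in\{\pm1\}$, the matrix $h-\eta$ has trace zero
and square $\tau^2+(2+\varepsilon\lambda)^2$. If this eigenspace is nontrivial,
the eigenvalues of $h$ on it are therefore the two numbers
\begin{equation}\label{eig}
 \eta\pm\sqrt{\tau^2+(2+\varepsilon\lambda)^2}.
\end{equation}
Both values of $\varepsilon$ occur, because $J$ is odd in $\xi$. Since
$\eta^2-\tau^2-(2+\varepsilon\lambda)^2=d-4-4\varepsilon\lambda$, the matrix $h$
is singular somewhere if and only if $(\frac d4-1)^2=\lambda^2$.

\emph{Step 3: regularity.} In case (i), $I+\cC P$ is elliptic, so
$\psi\in H^{1/2}(\Sigma)$ in \eqref{domB}. Choose $g\in H^1(\R^q\setminus\Sigma)$
with $\Gamma_0g=-P\psi$. Then $\Gamma_0(f-g)=0$, and $f-g\in H^1(\R^q)$ by
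Lemma~\ref{layer}~(ii). This proves (i).

In case (ii), let $p$ be a polynomial with $p(0)=1$ that vanishes at the nonzero
numbers in \eqref{eig} for $\varepsilon=\pm1$. The operator $E=p(4\cC+P)$ has
order zero. Its principal symbol $p(h)$ is the projection onto $\ker h$, which
does not vanish identically. As $hp(h)=0$, the operator $(I+\cC P)E$ has order
$-1$. Thus every $\psi\in EH^{-1/2}(\Sigma)$ occurs in \eqref{domB}.

Suppose that $\dom B\subset H^s(\R^q\setminus\Sigma)$. We may take
$0<s<\frac12$, so that this space equals $H^s(\R^q)$. Then in \eqref{domB} we have
$A_0^{-1}(P\psi\,\delta_\Sigma)=\Phi P\psi\in H^s(\R^q)$, that is,
$P\psi\,\delta_\Sigma\in H^{s-1}(\R^q)$. Testing with a right inverse of $\gamma$
that is also bounded from $H^{1/2-s}(\Sigma)$ to $H^{1-s}(\R^q)$ gives
$P\psi\in H^{s-1/2}(\Sigma)$. Hence
$\psi=\gamma u-\cC P\psi\in H^{s-1/2}(\Sigma)$. So $E$ maps $H^{-1/2}(\Sigma)$
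into $H^{s-1/2}(\Sigma)$, and it is compact in $H^{-1/2}(\Sigma)$ by the closed
graph theorem and Rellich's theorem. This is impossible for an operator of order
zero with nonzero principal symbol, and (ii) follows.
\end{proof}

\end{document}
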